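# One order beyond two loops in eleven dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

The four-graviton amplitude of M theory on a large two-torus is expanded in the Planck length. Its dependence on the torus is determined up to and including order $l_{11}^{21}$, for any number of derivatives. The two-loop coefficient of $D^{2k}\mathcal R^4$, which is of order $l_{11}^{18}$, is given for every $k$ by a finite set of explicit Poisson equations and boundary conditions. The term of order $l_{11}^{21}$ comes from one-loop diagrams with two $\mathcal R^4$ vertices or one $D^6\mathcal R^4$ vertex, and is obtained in closed form. It begins with a $D^8\mathcal R^4$ interaction proportional to $\zeta(7)E_{7/2}$, whose coefficient is exactly one third of the value needed to reproduce the string tree amplitude. It follows that the type IIA $D^8\mathcal R^4$ coefficient is not a finite sum of powers and logarithms of the string coupling.

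## 1. Introduction

This paper concerns the four-graviton amplitude of M theory on a two-torus $\mathcal T^2$ of volume $\mathcal V$ and complex structure $\Omega$, and the extent to which its large-volume expansion reproduces type II string theory. The one-loop supergravity amplitude is of order $l_{11}^9$ relative to the tree, and contains the $E_{3/2}(\Omega)\mathcal R^4$ interaction [2,3]. Green, Kwon and Vanhove [1] found that the next two orders, $l_{11}^{15}$ and $l_{11}^{18}$, contribute

$$\zeta(5)\,\mathcal V^{-5/2}E_{5/2}(\Omega)+\frac4{\pi^2}\zeta(3)\zeta(4)\,\mathcal V^{-4}\tag{1.1}$$

to the coefficient of $D^4\mathcal R^4$. The following two-loop term gives the $D^6\mathcal R^4$ interaction [4]. In all three cases the tree-level string coefficient comes out correctly. The two-loop expansion was carried as far as $D^{12}\mathcal R^4$ in [5], where further agreement with string theory was found.

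The next tree-level string term, $\zeta(7)D^8\mathcal R^4$, can only arise at order $l_{11}^{21}$. Basu [6] found a contribution of this form among the counterterms of the three-loop amplitude, and pointed out that there are others. To our knowledge the total has not been computed.

Our main result is the complete term of order $l_{11}^{21}$. With $\sigma_k=S^k+T^k+U^k$, and in the normalization in which (1.1) multiplies $\sigma_2$, it begins

$$\frac16\,\zeta(7)\,\mathcal V^{-7/2}E_{7/2}\;\sigma_2^2+\frac{23\pi^2}{270}\,\zeta(5)\,\mathcal V^{-5/2}E_{5/2}\;\sigma_2\sigma_3+\cdots .\tag{1.2}$$

String perturbation theory would require $1/2$ and $29\pi^2/270$, so the agreement found at lower orders does not continue.

Section 2 states the assumptions and identifies the diagrams that contribute.

Section 3 evaluates the one-loop amplitude with arbitrary four-point vertices. The difficulty is that bubbles on external legs, which vanish in flat space and have no two-particle cut, contribute to the first term of (1.2). We fix them from the infrared behaviour of gravity in four dimensions. Fixing such integrals by their singularities goes back to [7], and similar reasoning is used for anomalous dimensions in [8]. Flat-space loops with higher-derivative vertices were studied in [9,10].

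Section 4 extends the two-loop results of [1,4,5] to all orders in the momenta. The method of decomposing the integrand into eigenfunctions of a Laplacian is that of [5]. These eigenfunctions, due to Zagier, are described in [11], and their lattice sums are studied in [12]. What we add is a formula for the sources of the supergravity amplitude at every order, with the boundary conditions and the constant terms.

Section 5 makes the comparison with string theory, and section 6 contains concluding comments. The appendix confirms the first coefficient in (1.2) without using the infrared argument.

## 2. The expansion in the Planck length

### 2.1 Conventions and vertices

We take $2\kappa^2=(2\pi)^8l_{11}^9$ and choose units in which $l_{11}=2$. Then $\kappa^2=(4\pi)^8$ and the torus has area $v=(4\pi)^2\mathcal V$. The external states carry no Kaluza–Klein charge, and $S=-(k_1+k_2)^2$, $T=-(k_1+k_4)^2$, $U=-S-T$. Supersymmetry makes the amplitude a fixed $\mathcal R^4$ factor times a symmetric function $f(S,T,U)$.

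We assume that at long distances M theory is described by a local, maximally supersymmetric action. Its vertices are of order $l_{11}^p$ relative to supergravity, with $p\ge6$ and, by parity, $p$ even. Its on-shell cubic couplings are those of supergravity. The tree amplitude is

$$f_{\rm tree}=\frac1{STU}+P,\qquad P=a+b\,STU+c\,\sigma_2^2+\cdots,\qquad a=\frac{2\pi^2}3,\quad b=\frac{2\pi^4}{15}.\tag{2.1}$$

The value of $a$ is the genus-one $\mathcal R^4$ coefficient [2], and there is no $\sigma_2$ term [1]. The value of $b$ is the genus-two coefficient $\frac85\zeta(2)^2\sigma_3$ [4,13]. The constant $c$ is unknown and will not be needed.

Loops are regularized by continuing the number $d$ of noncompact dimensions away from nine. The derivative expansion is obtained by expanding in the momenta under the integral, and gives the couplings of the nine-dimensional effective action. The massless thresholds are the loops of that action.

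### 2.2 The orders that contribute

An $L$-loop diagram whose vertices have total order $p$ is of order $l_{11}^{9L+p}$. Its term of degree $k$ in $S,T,U$ is proportional to $\mathcal V^{k+3-(9L+p)/2}$. Below order $l_{11}^{23}$ we therefore need one loop with $p\le12$ and two loops with $p=0$. We write $f_N$ for the loop contribution of order $l_{11}^N$.

The one-loop terms involve the heat kernel at coincident points,

$$\Theta(t)=\frac1{(4\pi t)^{d/2}\,v}\sum_{\mathbf p}e^{-t\mathbf p^2},$$

where $\mathbf p$ runs over the Kaluza–Klein momenta. Poisson resummation gives its moments at $d=9$,

$$J_n\equiv\kappa^2\int_0^\infty dt\,t^{n-1}\Theta(t)=(4\pi)^{n-3}\,\mathcal V^{\,n-11/2}\,E^*_{11/2-n}(\Omega).\tag{2.2}$$

Here

$$2\zeta(2s)E_s=\sum_{(m,n)\ne(0,0)}\frac{\Omega_2^s}{|m+n\Omega|^{2s}},\qquad E_s^*=2\pi^{-s}\Gamma(s)\zeta(2s)E_s=E^*_{1-s}.$$

In particular,

$$J_4=4\zeta(3)\frac{E_{3/2}}{\mathcal V^{3/2}},\qquad J_3=\frac{3\zeta(5)}{2\pi^2}\frac{E_{5/2}}{\mathcal V^{5/2}},\qquad J_2=\frac{15\zeta(7)}{16\pi^4}\frac{E_{7/2}}{\mathcal V^{7/2}}.\tag{2.3}$$

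In this notation the three supergravity boxes [2,3] give

$$f_9=\sum_{k\ge0}\frac{J_{k+4}}{(2k+3)!}\sum_{i+j=k}i!\,j!\,(S^iT^j+T^iU^j+U^iS^j).\tag{2.4}$$

## 3. The one-loop amplitude with higher-derivative vertices

### 3.1 Separation of the dependence on the torus

Choose the external momenta and polarizations in a four-dimensional subspace, with helicities $(--++)$. By Lorentz invariance, each numerator depends on the other seven components of the loop momentum only through $\ell_\perp^2$. This can be eliminated in favour of an inverse propagator.

Now introduce Schwinger parameters with sum $t$ and perform the gaussian integrals. The sum of all one-loop diagrams, including corrections to the external legs, becomes

$$f_{\text{1-loop}}=\kappa^2\int_0^\infty dt\,K(t;S,T,U)\,\Theta(t).\tag{3.1}$$

The kernel $K$ does not depend on the transverse space. The same $K$ therefore describes the theory dimensionally reduced to $D$ dimensions, for which $\Theta=(4\pi t)^{-D/2}$. Each term below is evaluated with its own channel invariant negative and then continued.

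### 3.2 The two-particle cuts

The function $f_{\rm tree}$ multiplies the whole four-point superamplitude. The sum over intermediate states is therefore the same as in supergravity [14], and the $S$-channel cut is that of the integrand

$$\frac{\kappa^2}2\,\frac{S^4f_Lf_R}{D_1D_2}.\tag{3.2}$$

Here $D_1,D_2$ are the inverse propagators of the cut lines, and $f_L,f_R$ are the tree amplitudes on the two sides. On either side

$$\frac1{ST'U'}=\frac1{S^2}\Big(\frac1{-T'}+\frac1{-U'}\Big)$$

is a sum of two propagators. The product of the two pole terms gives the boxes (2.4), which fixes the normalization of (3.2).

Write $P=P(S,\delta)$, which is even in $\delta=T-U$. The products of $P$ with a pole term are four equal triangles, with total integrand

$$\frac{2\kappa^2S^2\,P(S,\delta')}{\ell^2(\ell+k_3)^2(\ell-k_4)^2},\qquad\delta'=(k_1-k_2)\cdot(k_3-k_4+2\ell).$$

Give the three propagators Schwinger parameters $t\alpha_0,t\alpha_1,t\alpha_2$, with $\sum\alpha_i=1$, and put $\ell=\ell'-\alpha_1k_3+\alpha_2k_4$. Then $\delta'=\alpha_0\delta+2(k_1-k_2)\cdot\ell'$. The last term is gaussian with variance $2S/t$, because $(k_1-k_2)^2=S$. The triangles therefore contribute

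$$K_\triangle=2S^2t^2\int d^2\alpha\;e^{tS\alpha_1\alpha_2}\,\big[e^{(S/t)\partial_\delta^2}P\big](S,\alpha_0\delta).\tag{3.3}$$

The product of two contact terms is a bubble. Its two arguments are $\delta_L=2(k_1-k_2)\cdot\ell'$ and $\delta_R=2(k_3-k_4)\cdot\ell'$, with covariance $2\delta/t$. Hence

$$K_\circ=\frac{S^4t}2\int_0^1d\alpha\,e^{tS\alpha(1-\alpha)}\;e^{(S\partial_L^2+2\delta\,\partial_L\partial_R+S\partial_R^2)/t}\,P(S,\delta_L)P(S,\delta_R)\Big|_{\delta_L=\delta_R=0}.\tag{3.4}$$

The sum of (3.3) and (3.4) over channels has the correct cuts for every value of $\ell_\perp^2$. By the standard reduction of one-loop integrands [7,15], it can differ from the $P$-dependent part of the true answer only by tadpoles and by bubbles on a single external leg. Their Schwinger exponents contain no Mandelstam invariant. At each order in $l_{11}$ the missing part of $K$ is thus a finite sum

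$$\sum_nC_n(S,T,U)\,t^{n-1}.\tag{3.5}$$

Any independent vertices with five or more legs can enter only here. In flat space (3.5) integrates to zero, but on the torus it gives $\sum C_nJ_n$.

### 3.3 The terms without cuts

In the theory reduced to $D$ dimensions, the term $C_n$ has a logarithmic divergence at large $t$ when $D=2n$. Infrared power counting allows no such divergence for $D>4$, either in the Feynman diagrams or in (3.3) and (3.4). Hence $C_n=0$ for $n\ge3$.

For $n=2$ we use the infrared theorem for gravity in four dimensions [16,17]. It states that there are no collinear divergences, and that the one-loop soft divergence is the tree amplitude times the factor for eikonal graviton exchange between pairs of external lines. Higher-derivative vertices enter only through the tree amplitude, since the cubic couplings are unchanged.

The eikonal factor is the divergent part of a sum of scalar triangles. Apart from the boxes, we must therefore have

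$$K=2P\sum_{\rm channels}S^2t^2\int d^2\alpha\,e^{tS\alpha_1\alpha_2}+o(t)\qquad(t\to\infty).\tag{3.6}$$

The normalization is that of the soft limit $\ell\to0$ of the triangle integrand above.

We compare this with the terms already found. The bubble (3.4) is bounded at large $t$, and the terms in (3.3) with derivatives of $P$ are $O(\ln t)$. In the remaining term of (3.3), the two edges $\alpha_1=0$ and $\alpha_2=0$ give

$$\int d^2\alpha\,e^{-X\alpha_1\alpha_2}(\alpha_0^j-1)=\frac2X\int_0^1d\alpha\,\frac{(1-\alpha)^j-1}\alpha+o(X^{-1})=-\frac{2H_j}X+o(X^{-1}),$$

where $X=-tS$ and $H_j=1+\frac12+\cdots+\frac1j$. Let $\hat H$ be the operator that multiplies $\delta^j$ by $H_j$, with $H_0=0$. Then (3.3) exceeds (3.6) by $4tS\,\hat HP$ in each channel, and $C_2$ must cancel this excess. Thus

$$K=K_{\rm box}+\sum_{\rm channels}\big(K_\triangle+K_\circ-4tS\,\hat HP\big)+\sum_{n\le1}C_nt^{n-1}.\tag{3.7}$$

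At order $l_{11}^{9+p}$, dimensional analysis shows that $C_n$ has degree $k=n-4+p/2$ in $S,T,U$. For $p\le12$ the last sum in (3.7) therefore has $k\le3$. It cannot affect $D^8\mathcal R^4$ or any higher interaction.

In fact it vanishes for $p\le12$. It would contribute half-odd-integer powers $\mathcal V^{-\nu}$ with $\nu\ge9/2$, and the nine-dimensional couplings with $k\le3$ are known exactly [18]. Apart from the supergravity pole, they contain only the following powers of $\mathcal V$:

| interaction | powers of $\mathcal V$ |
|---|---|
| $\mathcal R^4$ | $0,\ -3/2$ |
| $D^4\mathcal R^4$ | $1/2,\ -5/2,\ -4$ |
| $D^6\mathcal R^4$ | $3/2,\ 0,\ -3/2,\ -3,\ -6$ |

None is of the required form. In particular $f_{17}=f_{19}=0$.

### 3.4 Evaluation at orders $l_{11}^{15}$ and $l_{11}^{21}$

We will use

$$\int d^2\alpha\,\alpha_0^i\alpha_1^j\alpha_2^l=\frac{i!\,j!\,l!}{(i+j+l+2)!}.\tag{3.8}$$

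The term linear in $a$ is a scalar triangle, as was argued in [1]. It gives

$$f_{15}=2a\sum_{k\ge2}\frac{(k-2)!}{(2k-2)!}\,\sigma_kJ_{k+1}.\tag{3.9}$$

Its first term, $a\sigma_2J_3$, is the first term of (1.1).

The $b$ vertex is $P=\frac b4S(S^2-\delta^2)$, for which

$$K_\triangle-4tS\,\hat HP=\frac b2S^3t^2\int d^2\alpha\,e^{tS\alpha_1\alpha_2}\Big(S^2-\alpha_0^2\delta^2-\frac{2S}t\Big)+\frac32\,b\,tS^2\delta^2.$$

Since $\delta^2=S^2-4TU$, the coefficient of $t$ is $bS^4-6bS^2TU$. The second term cancels in the sum over channels. For $j\ge0$ the coefficient of $t^{j+2}$ is

$$\frac{b\,S^{j+3}\,j!}{2(2j+4)!}\Big[(2j+4)(2j+3)S^2-2\delta^2-2(j+1)S^2\Big]=b\,\frac{(j+1)!}{(2j+3)!}S^{j+5}+4b\,\frac{j!}{(2j+4)!}S^{j+3}TU.$$

The first of these two series, together with $bS^4t$, is the expansion of a scalar bubble. Adding (3.4) with $P=a$ gives the kernel at finite momentum,

$$K_{21}=\sum_{\rm channels}\Big[\Big(\frac{a^2}2+b\Big)S^4t\int_0^1d\alpha\,e^{tS\alpha(1-\alpha)}+2b\,S^3TU\,t^2\int d^2\alpha\,\alpha_0^2\,e^{tS\alpha_1\alpha_2}\Big].\tag{3.10}$$

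With $a^2/2+b=16\pi^4/45$, its derivative expansion is

$$\boxed{\,f_{21}=\frac{16\pi^4}{45}\sum_{k\ge4}\frac{(k-4)!}{(2k-7)!}\,\sigma_kJ_{k-2}+\frac{8\pi^4}{45}\sum_{k\ge5}\frac{(k-5)!}{(2k-6)!}\,\sigma_3\sigma_{k-3}J_{k-2}\,}\tag{3.11}$$

Substituting (2.3), $\sigma_4=\frac12\sigma_2^2$ and $\sigma_5=\frac56\sigma_2\sigma_3$ gives (1.2).

## 4. The two-loop amplitude to all orders in the momenta

### 4.1 The integrand

The two-loop amplitude is a sum of planar and non-planar scalar double boxes [14], whose Schwinger representation is given in section 2 of [5]. Let $L_1,L_2,L_3$ be the lengths of the three lines of the skeleton, and put

$$L=L_1+L_2+L_3,\qquad\Delta=L_1L_2+L_2L_3+L_3L_1,\qquad x=\frac{L_1L_2L_3}\Delta.$$

The fractional positions of gravitons 1 and 2 divide the unit interval into segments $\alpha_1,\alpha_0,\alpha_2$. Those of gravitons 3 and 4 give $\beta_1,\beta_0,\beta_2$. After symmetrizing in the $L_i$ the amplitude is

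$$f_{18}=\kappa^4\int_{L_i>0}d^3L\;W\,\Theta_2,\qquad\Theta_2=\frac1{(4\pi)^d\Delta^{d/2}v^2}\sum_{\mathbf p_1+\mathbf p_2+\mathbf p_3=0}e^{-\sum L_i\mathbf p_i^2},\tag{4.1}$$

with

$$W=\sum_{\rm perms}\frac{S^2}3\int d^2\alpha\,d^2\beta\;e^{xQ}\Big[\sum_{i<j}L_i^2L_j^2\,e^{S(L_i\alpha_1\alpha_2+L_j\beta_1\beta_2)}+2L_1L_2L_3\sum_iL_i\,e^{SL_i\alpha_1\alpha_2}\Big].\tag{4.2}$$

Here $Q=T\alpha_0\beta_0+S(\alpha_1-\beta_1)(\beta_2-\alpha_2)$, and the sum is over the six permutations of $S,T,U$. Let $W_k$ be the term of degree $k$ in the Mandelstam invariants. It is homogeneous of degree $k+2$ in the $L_i$, and is a finite sum of the integrals (3.8).

The surface $\Delta=1$ is a hyperbolic plane, in which $L_i>0$ is an ideal triangle. We use coordinates $A,\xi$ on it, defined by

$$L_1=A-\xi,\qquad L_2=\frac{1+\xi^2}A-\xi,\qquad L_3=\xi,$$

and write

$$W_k\big|_{\Delta=1}=\sum_{j,q}w_{j,q}\,A^j\xi^q.\tag{4.3}$$

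For $j\ge0$ the nonzero coefficients satisfy

$$j+q\equiv k\pmod 2,\qquad j+q\le3k-6,\qquad j\le k-2.\tag{4.4}$$

The first property follows from $L_i\to-L_i$. For the others, expand the bracket in (4.2) to order $\mu$ in $\alpha_1\alpha_2$ and order $\nu$ in $\beta_1\beta_2$. The symmetry of $Q$ under $\alpha\leftrightarrow\beta$ lets us take $\mu\ge\nu$. Up to a constant, the factor multiplying $x^{k-2-\mu-\nu}$ is then

- $\Delta^2$ if $\mu=\nu=0$;
- $\Delta^2\sum_iL_i^{\mu-2}(L_i-x)^2$ if $\mu>\nu=0$, which equals $\Delta^2(L-5x)$ for $\mu=1$;
- $\sum_{i\ne j}L_i^{\mu+2}L_j^{\nu+2}$ if $\nu>0$.

On $\Delta=1$ the function $x$ is cubic in the $L_i$, and each of these factors has degree at most $3(\mu+\nu)$. This gives the second property.

As $A\to\infty$, $L_1$ and $x$ are $O(A)$, while $L_2$ and $L_3$ are bounded. Each factor is then $O(A^{\mu+\nu})$. For $\nu=1$ this uses $L_2^3+L_3^3=O(1/A)$. This gives the third property.

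### 4.2 The Poisson equations

The hyperbolic Laplacian acts by

$$A^j\phi(\xi)\ \mapsto\ A^j\big[(1+\xi^2)\phi''+2(j+1)\xi\phi'+j(j+1)\phi\big].$$

For $j\ge0$ its polynomial eigenfunctions are $A^jC^{(j+1/2)}_{r-j}(\mathrm i\xi)$, where $C$ is a Gegenbauer polynomial, and the eigenvalue is $r(r+1)$. Negative $j$ follows by exchanging $L_1$ and $L_2$. Hence $W_k=\sum_rW_{k,r}$, and correspondingly

$$f_{18}=\sum_{k\ge2}\ \sum_{\substack{0\le r\le3k-6\\ r\equiv k\ (2)}}F_{k,r}.\tag{4.5}$$

Each $W_{k,r}$ is symmetric in the $L_i$, since permutations commute with the Laplacian.

As in [1], the operator $\Delta_\Omega=\Omega_2^2(\partial_{\Omega_1}^2+\partial_{\Omega_2}^2)$ acts on each term of $\Theta_2$ in the same way as the hyperbolic Laplacian. We apply Green's formula to the triangle, taking the real part of $w=k+5-d$ large.

The cusps do not contribute. Integrate first over the overall scale of the $L_i$, and let $\tau_2$ be the height in the $i$th cusp. A term with $\mathbf p_i\ne0$ then decays as $\tau_2^{-w}$. A term with $\mathbf p_i=0$ is a finite sum of powers $\tau_2^{w+{\rm integer}}$, whose upper endpoint is dropped in dimensional regularization.

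On the side $L_3=0$ the inward unit normal is $\partial_\xi$, and $A=\sqrt{L_1/L_2}$. There $\Theta_2=\Theta(L_1)\Theta(L_2)$, and its normal derivative vanishes by $\mathbf p_2\to-\mathbf p_2$. The three sides contribute equally, so

$$\big(\Delta_\Omega-r(r+1)\big)F_{k,r}=3\kappa^4\int dL_1dL_2\,(L_1L_2)^{\frac{k+3}2}\,\Theta(L_1)\Theta(L_2)\;\partial_\xi\big(W_{k,r}|_{\Delta=1}\big)\Big|_{\xi=0}.\tag{4.6}$$

Only odd powers of $\xi$ have a nonzero slope. With $\lambda=j+\frac12$ and $(\lambda)_n$ the Pochhammer symbol, the standard Gegenbauer formulas are

$$z^{2h+1}=\frac{(2h+1)!}{2^{2h+1}}\sum_{i=0}^h\frac{2i+1+\lambda}{(h-i)!\,(\lambda)_{h+i+2}}\,C^{(\lambda)}_{2i+1}(z),\qquad C^{(\lambda)\prime}_{2i+1}(0)=\frac{2(-1)^i(\lambda)_{i+1}}{i!}.$$

Substituting these in (4.6) and using (2.2) gives, for every $k$,

$$\boxed{\,\big(\Delta_\Omega-r(r+1)\big)F_{k,r}=\sum_{\substack{m+n=k+5\\ m,n\ge4}}c_{r,|m-n|}\,J_mJ_n\,}\tag{4.7}$$

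The coefficient $c_{r,j}$ vanishes for $r\le j$. For $r=j+2i+1$ it is

$$c_{r,j}=3\big(r+\tfrac12\big)\sum_{h\ge i}(-1)^{h-i}\binom hi\frac{(3/2)_h}{(j+i+3/2)_{h+1}}\;w_{j,2h+1}.\tag{4.8}$$

The restriction $m,n\ge4$ holds because (4.4) gives $j\le k-3$ when $q$ is odd. At every order the sources are thus bilinear in the integrals that appear in the one-loop expansion (2.4).

### 4.3 Boundary conditions and constant terms

For $r\ge1$, equation (4.7) leaves a multiple of $E_{r+1}$ undetermined. To fix it, again take $\mathrm{Re}\,w$ large and split the lattice sum in two.

The terms with collinear $\mathbf p_i$ sum, by homogeneity, to a multiple of $E_w(\Omega)$. In the remaining terms we bound $|W_{k,r}|$ on the triangle by a multiple of $E_{r+1/2}$, which is possible because it grows at most as $\tau_2^r$. The sum over non-collinear pairs is a convergent sum of Hecke operators composed with invariant integral operators, and these act on an Eisenstein series by scalars. This part is therefore $O(\Omega_2^{r+1/2})$.

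Thus $F_{k,r}$ has no term $\Omega_2^{r+1}$, and this remains true on continuing in $d$. At $d=9$ all powers of $\Omega_2$ in the source have the parity of $r$, so none can merge with $\Omega_2^{r+1}$. A pole at $d=9$ would have a leading coefficient proportional to $E_{r+1}$, so there is no pole. We conclude that:

*For $r\ge1$, $F_{k,r}$ is the unique modular invariant solution of (4.7) that has at most power growth and no term $\Omega_2^{r+1}$.*

For even $k$ there is also the component

$$W_{k,0}=\gamma_k\,\Delta^{(k+2)/2},\qquad\gamma_k=\sum_h\frac{(-1)^h\,w_{0,2h}}{2h+1}.$$

Its integral can be unfolded. The region $L_i>0$ consists of six fundamental domains of $GL(2,\mathbb Z)/\{\pm1\}$ in the cone of positive $2\times2$ matrices. The collinear terms unfold to a scaleless integral, which vanishes. Each sublattice of index $N$ gives twelve times the integral over the whole cone, and that integral is $\sqrt\pi\,\Gamma(\frac w2)\Gamma(\frac{w-1}2)(4\mathcal V/N)^w$. Summing over sublattices,

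$$F_{k,0}=12\,(4\pi)^{13-d}\,2^w\,\gamma_k\,\Gamma(w-1)\,\zeta(w)\,\zeta(w-1)\,\mathcal V^{\,w-2}.\tag{4.9}$$

At $d=9$ this has poles only for $k=4$ and $k=6$. The first cancels the ultraviolet divergence of the massless nine-dimensional two-loop amplitude. The second is independent of the torus and renormalizes $P$.

### 4.4 Examples

The first three integrands are

$$W_2=\frac{\sigma_2\Delta^2}6,\qquad W_3=\frac{\sigma_3\Delta^2}{72}(L-5x),\qquad W_4=\frac{\sigma_2^2\Delta^2}{8640}\,(4L^2-3\Delta-22xL+32x^2).\tag{4.10}$$

For $k=2$, (4.9) gives $\frac{2\pi^2}{45}\zeta(3)\sigma_2\mathcal V^{-4}$, which is the second term of (1.1). For $k=3$, (4.7) gives $(\Delta_\Omega-12)F_{3,3}=-\frac14\sigma_3J_4^2$, which is the equation of [4]. For $k=4$ one finds $\gamma_4=-13\sigma_2^2/36288$, which matches the nine-dimensional divergence of [14].

The first case beyond [5] is $D^{14}\mathcal R^4$, for which

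$$\begin{aligned}W_7=\frac{\sigma_2^2\sigma_3\Delta^2}{72\cdot11!}\Big[&140L^5-392L^3\Delta+238L\Delta^2-x\,(1148L^4-2751L^2\Delta+840\Delta^2)\\&+x^2(1671L^3-4028L\Delta)-x^3(677L^2-2451\Delta)+890x^4L+1140x^5\Big].\end{aligned}\tag{4.11}$$

Here $r=1,3,\dots,15$, and the sources are combinations of $J_6^2$, $J_5J_7$ and $J_4J_8$.

## 5. Comparison with type II string theory

Collecting the terms of degree four, the coefficient of $\sigma_2^2\mathcal R^4$ at large volume is

$$\frac{2\pi^2}{945}\zeta(7)\mathcal V^{5/2}E_{7/2}+c+\frac{4\pi^4}{135}\mathcal V^{-1/2}E^*_{1/2}+\sum_r\frac{F_{4,r}}{\sigma_2^2}+\frac16\zeta(7)\mathcal V^{-7/2}E_{7/2}+O(\mathcal V^{-9/2}).\tag{5.1}$$

The two-loop term is proportional to $\mathcal V^{-2}$, up to a logarithm.

The same kernel (3.10) applies on a circle of radius $R_{11}=g_A^{2/3}$, where $g_A$ is the type IIA coupling. In (1.2) this replaces $\mathcal V^{-s}E_s$ by $R_{11}^{-2s}$. In these variables the string tree amplitude is [1]

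$$\frac1{STU}+\frac{2\zeta(3)}{R_{11}^3}+\frac{\zeta(5)}{R_{11}^5}\sigma_2+\frac{2\zeta(3)^2}{3R_{11}^6}\sigma_3+\frac{\zeta(7)}{2R_{11}^7}\sigma_2^2+\cdots .\tag{5.2}$$

The first three corrections are reproduced by $f_9$, $f_{15}$ and $f_{18}$. A term of order $l_{11}^N$ contributes $R_{11}^{14-N}\sigma_2^2$, so only $f_{21}$ can give the fourth. By (1.2) it gives one third of it.

The same happens at the next order. The genus-one string amplitude contains $\frac{29\pi^2}{270}\zeta(5)R_{11}^{-5}\sigma_2\sigma_3$ [19], whereas (1.2) has 23 in place of 29.

This does not conflict with duality, because the two expansions hold in opposite limits. Let $\mathcal E(g_A)$ be $R_{11}^7$ times the exact ten-dimensional coefficient of $\sigma_2^2$. It tends to $\zeta(7)/2$ at weak coupling, while the constant term in its strong-coupling expansion is $\zeta(7)/6$.

Neither constant depends on the scale of the threshold logarithm. By unitarity, the coefficient of that logarithm is proportional to $g_A^2(2\zeta(3)+a\,g_A^2)$.

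A finite sum of terms $g_A^\alpha(\ln g_A)^j$ is its own asymptotic expansion in both limits, so its two constant terms would be equal. Therefore:

*The type IIA $D^8\mathcal R^4$ coefficient is not a finite sum of powers and logarithms of the coupling.*

It must either receive non-perturbative contributions or have a perturbation series that does not terminate. The second possibility would contradict the truncation at genus four proposed in [20]. Our calculation does not decide between the two.

The $\mathcal V^{-7/2}$ term of (5.1) also has the scaling needed to survive in the ten-dimensional type IIB limit. Selecting the term with the corresponding scaling gives the exact IIB coefficients of $\mathcal R^4$, $D^4\mathcal R^4$ and $D^6\mathcal R^4$. For $D^8\mathcal R^4$ this prescription gives the wrong tree amplitude.

## 6. Conclusion

The amplitude on $\mathcal T^2$ is

$$f=f_{\rm tree}+f_9+f_{15}+f_{18}+f_{21}+O(l_{11}^{23}).$$

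The four loop terms are given, to all orders in derivatives, by (2.4), (3.9), (4.5)–(4.9) and (3.11). They contain no free parameter, and the result (1.1) of [1] consists of the leading terms of $f_{15}$ and $f_{18}$.

We have not determined the exact $D^8\mathcal R^4$ coupling or its eleven-dimensional value $c$. That constant first affects the dependence on the torus at order $l_{11}^{23}$, where (3.7) gives every term with $k\ge5$ in terms of $c$. Order $l_{11}^{24}$ requires the two-loop amplitude with one $\mathcal R^4$ vertex, and would test the tree-level $\zeta(3)\zeta(5)D^{10}\mathcal R^4$ term in the same way.

## Appendix A. Two checks of the one-loop kernel

### A.1 The genus-one string integrand

Let $\mathcal B$ be the genus-one integrand, normalized to $1$ at zero momentum, and let $y=\pi\tau_2$. The powers of $y$ at large $y$ describe a supergravity loop with tree-level string vertices [21]. They should therefore equal $2K/t^3$ at $t=4y$, with

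$$P=2\zeta(3)+\zeta(5)\sigma_2+2\zeta(3)^2STU+\tfrac12\zeta(7)\sigma_2^2+\cdots .$$

Equation (3.7) predicts that the $y^{-2}$ term, which depends on $C_2$, begins

$$\frac1{y^2}\Big[\frac54\zeta(5)\,\sigma_3+\frac14\zeta(3)^2\sigma_2^2+\frac{49}{48}\zeta(7)\,\sigma_2\sigma_3\Big].\tag{A.1}$$

With $\mathsf E_s=E_s^*/\Gamma(s)$, the coefficients of $\sigma_3$, $\sigma_2^2$ and $\sigma_2\sigma_3$ in $\mathcal B$ are [19]

$$\tfrac13\big(5\mathsf E_3+\zeta(3)\big),\qquad\tfrac12\big(\Delta_\tau C_{2,1,1}-10\mathsf E_4+2\mathsf E_2^2\big),$$

$$\tfrac1{180}\big(70\Delta_\tau C_{3,1,1}-1612\mathsf E_5+580\mathsf E_2\mathsf E_3+60\zeta(3)\mathsf E_2+29\zeta(5)\big).$$

The $y^{-2}$ coefficients of $\mathsf E_3$, $\mathsf E_2^2$ and the modular graph functions $C_{2,1,1}$, $C_{3,1,1}$ are respectively $\frac34\zeta(5)$, $\zeta(3)^2$, $-\frac14\zeta(3)^2$ and $\frac7{16}\zeta(7)$ [22]. The other functions have no such term. Since $\Delta_\tau y^{-2}=6y^{-2}$, all three coefficients in (A.1) are reproduced. The term $\zeta(3)^2\sigma_2\sigma_3/(3y)$ likewise agrees with the $k=5$ term of (3.10).

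### A.2 The two-loop integrand

The middle term of (A.1) tests $a^2/2+b$ only at $b=a^2/2$. The two-loop integrand tests the coefficient of $b$ alone.

When $L_1\gg\lambda=L_2+L_3$, the short loop acts as a single contact vertex. That vertex is (2.4) with $J_{k+4}$ replaced by $\lambda^{k+3}$, so that $b=\lambda^6/12096$. Put

$$t=\Delta/\lambda,\qquad u=L_3/\lambda,\qquad\eta=u(1-u).$$

Then $L=t+(1-\eta)\lambda$ and $x=\eta\lambda-\eta^2\lambda^2/t$. Counting the three choices of long line, the kernel of the long loop is $3\lambda\int_0^1du\,W$.

By (4.10), its term linear in $t$ at $k=4$ is

$$\frac{t\lambda^6\sigma_2^2}{2880}\int_0^1du\,(22\eta^2-86\eta^3)=\frac{t\lambda^6\sigma_2^2}{24192}=b\,\sigma_4\,t,$$

in agreement with (3.10). Together with (A.1), this confirms the coefficients of both $a^2$ and $b$ without the use of (3.6).

At $k=7$ the term linear in $t$ is $15975\,t\lambda^9\sigma_2^2\sigma_3/(2\cdot15!)$, whether it is computed from (3.7) or from (4.11).
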